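# A short proof of the Pareschi–Popa tricanonical theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pareschi and Popa proved that on a variety of maximal Albanese dimension whose Albanese image is not ruled by tori, $\omega^3$ is very ample away from the positive-dimensional Albanese fibres. We prove this, together with its extension to jets, without Fourier–Mukai inversion, Kodaira-type vanishing theorems, or the structure theorem for cohomological support loci.

## 1. Introduction

Let $a\colon Y\to A$ be a morphism from a projective variety to an abelian variety, and put
$$U=\{y\in Y : a^{-1}(a(y))\text{ is finite}\}.$$
A line bundle $M$ *separates* a finite subscheme $Z$ if $H^0(M)\to H^0(M|_Z)$ is onto. As in [PP03], $M$ is *very ample on $U$* if it separates all subschemes of $U$ of length at most two. It is *$k$-jet ample on $U$* if it separates the subscheme defined by $\mathfrak m_{y_0}\cdots\mathfrak m_{y_k}$ for all $y_0,\dots,y_k\in U$, not necessarily distinct.

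**Theorem A.** *Let $Y$ be a smooth complex projective variety, and let $a\colon Y\to A$ be generically finite onto its image. Assume that $a(Y)$ is not invariant under a positive-dimensional subtorus of $A$. This holds if $a(Y)$ is not ruled by tori.*

*Then $\omega_Y^3$ is very ample on $U$. More generally, $\omega_Y^{k+2}\otimes a^*\alpha$ is $k$-jet ample on $U$ for all $k\ge0$ and all $\alpha\in\operatorname{Pic}^0(A)$.*

This contains Theorem 5.1 of [PP03], which the introduction of that paper calls "the main result", and its jet version, Theorem 5.7. That paper also has three independent sections on other topics. We treat their principal theorems in §5.

### Previous results and proofs

For varieties of general type and maximal Albanese dimension, Chen and Hacon [CH] proved that $|3K_Y|$ is birational if $\chi(\omega_Y)>0$. Jiang, Lahoz and Tirabassi [JLT] removed the condition on $\chi$. These theorems do not give very ampleness on $U$. That was proved for minimal $Y$ in [PP03], and without minimality in [PP11, Theorem 6.1].

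The Pareschi–Popa argument, the simplest I know of, has three stages.

1. The sheaf $a_*\omega_Y$ is $M$-regular. This uses the generic vanishing and structure theorems of Green and Lazarsfeld [GL87, GL91], an argument of Ein and Lazarsfeld [EL], and Grauert–Riemenschneider vanishing.
2. $M$-regular sheaves are continuously globally generated [PP1]. This uses Mukai's derived equivalence. Schnell's shorter proof [S] uses that equivalence and Grothendieck duality.
3. Stage 2 is applied again, to $a_*(\mathfrak m_y\otimes\omega_Y^2)$. This requires Kawamata–Viehweg vanishing and its relative form. For nonminimal $Y$ one uses asymptotic multiplier ideals and Nadel vanishing.

### What is new

The contribution is the proof. Its main point is that **no information about the higher cohomology of $\omega_Y^m$, $m\ge2$, is needed**.

We follow the cokernel of restriction to a finite subscheme, viewed as a sheaf on $\operatorname{Pic}^0(A)$. Two Leray spectral sequences show that certain degree-zero line bundles are not quotients of this cokernel (§2). Unlike vanishing of cohomology, this property passes from a line bundle to its powers simply by multiplying sections (§3).

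This replaces stage 2 and removes stage 3. Working on $Y$ rather than on $A$ removes Grauert–Riemenschneider vanishing. What remains of stage 1 is a first-order computation, proved in full in §4. The only outside inputs are standard coherent cohomology, three basic properties of the Poincaré bundle, and Hodge symmetry for flat unitary line bundles.

The same argument gives a Lefschetz theorem for arbitrary line bundles, on possibly singular varieties and in any characteristic (Theorem B).

Several ideas are borrowed. Comparing the two projections of the Poincaré bundle goes back to Mumford [Mu, §13]. The regularity condition, and its use to kill terms of a spectral sequence, come from [PP1], which builds on work of Kempf. Multiplying sections of varying twists is Lefschetz's device. Section 4 uses the method of [GL87] to prove a statement due to [EL].

## 2. The key lemma

In §§2–3 the ground field is any algebraically closed field, and $a\colon Y\to A$ is any morphism from a projective variety to an abelian variety.

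Put $g=\dim A$ and $B=\operatorname{Pic}^0(A)$. We write $F\otimes\alpha$ for $F\otimes a^*\alpha$, and $\kappa(y)$ for the skyscraper sheaf of length one at $y$. Let $p,q$ be the projections of $Y\times B$ to $Y$ and $B$. Let $\mathcal P$ be the pull-back to $Y\times B$ of the normalized Poincaré bundle, and put $P_y=\mathcal P|_{\{y\}\times B}\in\operatorname{Pic}^0(B)$. We use the following facts [Mu, §§8, 13].

- **(P1)** $P_y\cong P_{y'}$ if and only if $a(y)=a(y')$.
- **(P2)** A nontrivial element of $\operatorname{Pic}^0(B)$ has no cohomology.
- **(P3)** If $t_\beta$ is translation by $\beta\in B$, then $(1\times t_\beta)^*\mathcal P\cong\mathcal P\otimes p^*a^*\beta$. In particular $t_\beta^*P_y\cong P_y$.

For a coherent sheaf $F$ on $Y$, put
$$\Phi^i(F)=R^iq_*(p^*F\otimes\mathcal P),\qquad \Phi=\Phi^0.$$
Call $F$ *regular* if $\operatorname{codim}\operatorname{Supp}\Phi^i(F)>i$ for all $i>0$, where the empty set has infinite codimension. For $a=\mathrm{id}_A$ this is $M$-regularity. By base change,
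$$\operatorname{Supp}\Phi^i(F)\subseteq V^i(F):=\{\alpha\in B: H^i(F\otimes\alpha)\ne0\}.$$

If $G$ has finite support, then $\Phi^i(G)=0$ for $i>0$, and $\Phi(G)$ is a vector bundle with fibres $H^0(G\otimes\alpha)$. For example, $\Phi(\kappa(y))=P_y$. Given a surjection $F\to G$ onto such a sheaf, put
$$Q=\operatorname{coker}\bigl(\Phi(F)\to\Phi(G)\bigr).$$
The map on fibres at $\alpha$ factors through $H^0(F\otimes\alpha)$. Hence
$$\alpha\notin\operatorname{Supp}Q\quad\Longrightarrow\quad H^0(F\otimes\alpha)\to H^0(G\otimes\alpha)\ \text{ is onto}.\tag{1}$$

**Lemma 1.** *If $F$ is regular and $y\in U$, then $P_y$ is not a quotient of $Q$.*

*Proof.* Put $\mathcal N=\mathcal P\otimes q^*P_y^{-1}$. For a coherent sheaf $K$ on $Y$, put $T^j(K)=H^j(Y\times B,\,p^*K\otimes\mathcal N)$.

First project to $Y$. By (P1) and (P2), $\mathcal N$ has no cohomology on the fibres of $p$ outside the finite set $a^{-1}(a(y))$. By base change and the projection formula, all the sheaves $R^jp_*(p^*K\otimes\mathcal N)$ are supported on this set. They vanish for $j>g$, so $T^{g+1}(K)=0$. Taking $K=\ker(F\to G)$ shows that $T^g(F)\to T^g(G)$ is onto.

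Now project to $B$. The Leray edge maps give a commutative square
$$\begin{array}{ccc}
H^g(B,\Phi(F)\otimes P_y^{-1})&\longrightarrow&T^g(F)\\
\downarrow&&\downarrow\\
H^g(B,\Phi(G)\otimes P_y^{-1})&\xrightarrow{\ \sim\ }&T^g(G).
\end{array}$$
For $i>0$ we have $H^{g-i}(B,\Phi^i(F)\otimes P_y^{-1})=0$, because the support is empty or has dimension less than $g-i$. So the top arrow is onto, and therefore so is the left arrow.

The functor $H^g(B,-)$ is right exact, so $H^g(B,Q\otimes P_y^{-1})=0$. Since $H^g(B,\mathcal O_B)\neq0$, the sheaf $Q\otimes P_y^{-1}$ cannot surject onto $\mathcal O_B$. ∎

**Corollary 2.** *Let $F$ be regular, let $y\in U$, and let $F\to\kappa(y)$ be nonzero. Then $H^0(F\otimes\alpha)\to\kappa(y)$ is nonzero for general $\alpha\in B$.*

*Proof.* Here $Q$ is a quotient of the line bundle $P_y$, and a proper one by Lemma 1. So $Q$ is torsion, and (1) applies. ∎

## 3. A Lefschetz theorem

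**Theorem B.** *Let $L$ be a regular line bundle on $Y$, and let $\alpha\in B$. Then:*

1. *$L^{l+1}\otimes\alpha$ separates every subscheme of $U$ of length $l$. In particular, $L^3$ is very ample on $U$.*
2. *$L^{k+2}\otimes\alpha$ is $k$-jet ample on $U$ for every $k\ge0$.*

For $Y=A$ and $L$ ample, this recovers theorems of Lefschetz and of Bauer and Szemberg [BS].

*Proof.* For a finite subscheme $Z\subset U$ and $m\ge1$, put
$$Q_m(Z)=\operatorname{coker}\bigl(\Phi(L^m)\to\Phi(L^m|_Z)\bigr).$$
By Corollary 2, for general $\beta\in B$ there is a section of $L\otimes\beta$ vanishing at no point of $Z$. Multiplication by it is a map $L^m\to L^{m+1}\otimes\beta$ that is an isomorphism on $Z$. By (P3), $\Phi(-\otimes\beta)\cong t_\beta^*\Phi(-)$. We therefore obtain surjections
$$Q_m(Z)\twoheadrightarrow t_\beta^*Q_{m+1}(Z)\qquad\text{for general }\beta\in B.\tag{2}$$
We draw three conclusions.

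**(a)** *No $P_y$ with $y\in U$ is a quotient of $Q_m(Z)$.*

For $m=1$ this is Lemma 1. It passes from $m$ to $m+1$ by (2), since $t_\beta^*P_y\cong P_y$.

**(b)** *If $Q_m(Z)$ is torsion, then $Q_{m+1}(Z)=0$.*

If $\gamma\in\operatorname{Supp}Q_{m+1}(Z)$, then (2) gives $\gamma-\beta\in\operatorname{Supp}Q_m(Z)$ for general $\beta$. So $Q_m(Z)$ is not torsion.

**(c)** *If $Z_0\subseteq Z$ has colength at most one and $Q_m(Z_0)=0$, then $Q_{m+1}(Z)=0$.*

If $Z_0=Z$, use (b). Otherwise the kernel of $L^m|_Z\to L^m|_{Z_0}$ is $\kappa(y)$ for some $y\in U$. This gives an exact sequence
$$P_y\to Q_m(Z)\to Q_m(Z_0)=0.$$
By (a), $Q_m(Z)$ is a proper quotient of the line bundle $P_y$. Hence it is torsion, and (b) applies.

Starting from $Q_1(\emptyset)=0$, statement (c) gives $Q_{l+1}(Z)=0$ for every $Z$ of length $l$. By (1), this proves part 1.

For part 2, we show by induction on $l$ that $Q_{l+1}(Z)=0$ when $I_Z=\mathfrak m_{y_1}\cdots\mathfrak m_{y_l}$ with all $y_i\in U$. The case $l=0$ is trivial. For $l\ge1$, let $Z_0$ be defined by the first $l-1$ factors, so that $Q_l(Z_0)=0$.

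Suppose that $Q_{l+1}(Z)$ has a nonzero fibre at $\gamma$. Then some nonzero linear form $\lambda$ on $H^0((L^{l+1}\otimes\gamma)|_Z)\cong\mathcal O_Z$ kills the image of $\Phi(L^{l+1})$. The ideal $I_{Z_0}/I_Z$ is annihilated by $\mathfrak m_{y_l}$, so each of its linear subspaces is an ideal. Its intersection with $\ker\lambda$ therefore defines a subscheme $Z'\subseteq Z$ that contains $Z_0$ with colength at most one. The form $\lambda$ descends to $\mathcal O_{Z'}$, so $Q_{l+1}(Z')\neq0$. This contradicts (c). ∎

## 4. Proof of Theorem A

By Theorem B, it remains to show that $\omega_Y$ is regular.

We use Hodge symmetry in the following form. If $N\in\operatorname{Pic}^0(Y)$ is given its flat unitary structure, then $\eta\mapsto[\bar\eta]$ is a conjugate-linear isomorphism
$$H^0(Y,\Omega_Y^j\otimes N^{-1})\longrightarrow H^j(Y,N).\tag{3}$$

**Proposition 3.** *Under the hypotheses of Theorem A, $\operatorname{codim}V^i(\omega_Y)>i$ for all $i>0$.*

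*Proof.* Let $n=\dim Y$. We may assume $i\le n$, and we put $j=n-i$. By Serre duality, $V^i(\omega_Y)=-V^j(\mathcal O_Y)$. Suppose that $V^j(\mathcal O_Y)$ has an irreducible component $S$ of codimension at most $i$. Give $S$ its reduced structure, choose a general point $\alpha\in S$, and choose $0\ne c\in H^j(Y,a^*\alpha)$.

Near $\alpha$, the variety $S$ is smooth and the cohomology of $\mathcal P|_{Y\times S}$ commutes with base change. So $c$ extends to first order in every direction $v\in T_\alpha S\subseteq H^1(A,\mathcal O_A)$. The obstruction to such an extension is the cup product $a^*v\cup c$, which therefore vanishes.

Write $c=[\bar\eta]$ as in (3), and let $W\subseteq H^0(A,\Omega_A^1)$ be the conjugate of $T_\alpha S$. For $w\in W$, the conjugate of the holomorphic form $a^*w\wedge\eta$ represents $a^*[\bar w]\cup c=0$. By (3),
$$a^*w\wedge\eta=0\qquad\text{for all }w\in W.$$

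Let $y\in Y$ be general, so that $\eta(y)\neq0$ and $da_y$ is injective. The covectors whose wedge product with a given nonzero $j$-form vanishes form a space of dimension at most $j$. Thus $W$ imposes at most $j$ conditions on $T_yY$. Writing $W^\perp\subseteq T_0A$ for the annihilator of $W$, we get
$$\dim\bigl(da(T_yY)\cap W^\perp\bigr)\ \ge\ n-j\ =\ i\ \ge\ \operatorname{codim}S\ =\ \dim W^\perp.$$
Hence $W^\perp$ has dimension $i>0$ and lies in $da(T_yY)$ for general $y$.

So a nonzero constant vector field on $A$ is tangent to $a(Y)$ on a dense open subset. It therefore preserves the ideal of $a(Y)$, and its flow preserves $a(Y)$. The stabilizer of $a(Y)$ is then a closed subgroup of positive dimension, contrary to the hypothesis. ∎

This completes the proof of Theorem A.

If $M$ is nef and big, then $\omega_Y\otimes M$ is regular by Kawamata–Viehweg vanishing. So Theorem B also gives the adjoint statement [PP03, Theorem 5.8].

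## 5. The other principal theorems of [PP03]

Nothing here is needed for Theorem A. In §§5.1–5.2 we take $Y=A$ and $a=\mathrm{id}$. Ample line bundles on $A$ have no higher cohomology, so they are regular.

### 5.1. Seshadri constants

Let $L$ be ample and fix $x\in A$. Let $\epsilon(L)=\inf_{C\ni x}(L\cdot C)/\operatorname{mult}_xC$ be the Seshadri constant. Let $m(L)$ be the largest $l$ such that all the sheaves $L\otimes\mathfrak m_{x_1}\cdots\mathfrak m_{x_l}$ are regular. Let $m'(L)$ be the largest $l$ such that $L\otimes\mathfrak m_x^l$ is regular. Put
$$\rho(L)=\sup_n m(L^n)/n,\qquad \rho'(L)=\sup_n m'(L^n)/n.$$

**Theorem** ([PP03, Theorem 3.4]). $\epsilon(L)=\rho'(L)\ge\rho(L)\ge1$.

*Proof.* Clearly $\rho'\ge\rho$. By Theorem B, no twist of $L^{l+1}\otimes\mathfrak m_{x_1}\cdots\mathfrak m_{x_l}$ by an element of $B$ has higher cohomology. So $m(L^{l+1})\ge l$, and $\rho\ge1$.

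Suppose that $L^n\otimes\mathfrak m_x^l$ is regular, and let $C\ni x$ be an irreducible curve. Apply Corollary 2 at a point of $C\setminus\{x\}$. It gives an effective divisor $D\equiv nL$ with $\operatorname{mult}_xD\ge l$ and $C\not\subset D$. Hence $nL\cdot C\ge l\operatorname{mult}_xC$, and $\epsilon\ge\rho'$.

Conversely, let $0<l/n<\epsilon(L)$. Let $\pi$ be the blow-up of $x$, with exceptional divisor $E$. Then $n\pi^*L-lE$ is ample. Serre vanishing relative to $B$ gives an $s>0$ such that
$$H^i(L^{sn}\otimes\mathfrak m_x^{sl}\otimes\alpha)=H^i\bigl(\pi^*(L^{sn}\otimes\alpha)(-slE)\bigr)=0$$
for all $i>0$ and all $\alpha\in B$. Thus $\rho'\ge l/n$. ∎

### 5.2. Semihomogeneous bundles

A vector bundle is *semihomogeneous* if each of its translates is isomorphic to a twist of it by an element of $\operatorname{Pic}^0$. Its *slope* is $\mu=c_1/\operatorname{rk}$. We identify rational divisor classes with symmetric elements of $\operatorname{Hom}(A,B)_{\mathbb Q}$, using the usual homomorphisms $\phi_M$.

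By Mukai [M78, Theorem 5.8 and Proposition 6.18], a semihomogeneous bundle $H$ of slope $u$ has a filtration with quotients $\pi_*M$, where $\pi$ is an isogeny and $M$ is a line bundle of class $\pi^*u$. This has three consequences.

- If $u$ is ample, then $H$ has no higher cohomology.
- If $H\ne0$ is regular, then $u$ is ample. Indeed, by Corollary 2 and semicontinuity, one of the bundles $M$ has sections after every twist by $\operatorname{Pic}^0$, and so is ample.
- If $u$ is ample, then $\mu(\Phi H)=-u^{-1}$. This follows from the formulas $\Phi(\pi_*M)=\hat\pi^*\Phi(M)$ and $\phi_M^*\Phi(M)\cong H^0(M)\otimes M^{-1}$ of [M81, (3.4) and Proposition 3.11].

**Theorem** ([PP03, Theorems 6.8 and 6.13], with the standing hypothesis made there). *Let $\Theta$ be ample. Let $E,F$ be semihomogeneous, with $E(-\Theta)$ and $F(-\Theta)$ regular. Suppose that*
$$\mu(F(-\Theta))+\phi_\Theta^*\,\mu\bigl(\Phi(E(-\Theta))\bigr)$$
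*is ample. Then $H^0(E)\otimes H^0(t_x^*F)\to H^0(E\otimes t_x^*F)$ is onto for every $x\in A$.*

*Proof.* Let $u,v,\theta$ be the slopes of $E(-\Theta)$, $F(-\Theta)$ and $\mathcal O(\Theta)$. By the hypotheses, $u$ and $v-\theta u^{-1}\theta$ are ample. Put $d(x_1,x_2)=x_2-x_1$. The semihomogeneous bundle $(E\boxtimes F)\otimes d^*\mathcal O(-\Theta)$ on $A\times A$ has slope
$$\begin{pmatrix}u&\theta\\ \theta&v\end{pmatrix}.$$
The rational change of variables $(x_1,x_2)\mapsto(x_1-u^{-1}\theta x_2,\,x_2)$ turns this into $\operatorname{diag}(u,\,v-\theta u^{-1}\theta)$, so the slope is ample. Thus the bundle, its twists by $\operatorname{Pic}^0$, and its restrictions to the fibres of $d$ have no higher cohomology.

It follows that $G=d_*(E\boxtimes F)$ is a vector bundle with fibres $H^0(E\otimes t_x^*F)$, and that $G(-\Theta)$ is regular. The map in the theorem is the evaluation map of $G$ at $x$.

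Let $\lambda$ be a nonzero linear form on the fibre of $G$ at $x$. For general $\alpha$, Corollary 2 gives a section of $G(-\Theta)\otimes\alpha$ not killed by $\lambda$, and a section of $\mathcal O(\Theta)\otimes\alpha^{-1}$ not vanishing at $x$. Their product is a section of $G$ not killed by $\lambda$. So evaluation is onto. ∎

### 5.3. Picard bundles

Let $a\colon C\to A$ be an Abel–Jacobi embedding of a smooth curve of genus $g\ge2$. Let $M$ be a line bundle of degree $n\ge 2g-1$ on $C$, and let $E=\Phi(M)$ be the Picard bundle. The argument below is essentially that of [PP03], with the derived equivalence removed.

**Theorem** ([PP03, Theorem 4.2], where $k\le g-1$). *Fix $k\ge1$. For $n\gg0$, we have $H^i(B,E^{\otimes k}(\Theta))=0$ for all $i>0$ and all translates $\Theta$ of the theta divisor.*

*Proof.* On $C^k\times B$, let $\mathcal P_k$ be the tensor product of the $k$ pull-backs of $\mathcal P$. Since $\Theta$ is principal, $N_\Theta=p_*(\mathcal P_k\otimes q^*\mathcal O(\Theta))$ is a line bundle on $C^k$, and the higher direct images vanish. Project $p^*M^{\boxtimes k}\otimes\mathcal P_k\otimes q^*\mathcal O(\Theta)$ to each factor. With the Künneth formula, this gives
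$$H^i(B,E^{\otimes k}(\Theta))\cong H^i(C^k,M^{\boxtimes k}\otimes N_\Theta).$$
Write $M=\mathcal O(nc)\otimes\xi$, with $c\in C$ fixed and $\xi\in\operatorname{Pic}^0(C)$. Now apply Serre vanishing, relative to the projective family of pairs $(\xi,\Theta)$. ∎

*Remark.* A comment before Theorem 4.2 in [PP03] says that $n\ge4g-4$ suffices. That bound is incorrect. We have $\operatorname{ch}(E)=n-g+1-\theta$. For $g=8$, $k=7$ and $n=28$, this gives
$$\chi(E^{\otimes7}(\Theta))=\int_B(21-\theta)^7e^\theta=-771939<0,$$
so some higher cohomology group is nonzero.
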